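\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{proofbold}[1]{\paragraph{Proof of {#1}.}}{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ctheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\baselineskip=17pt

\title{On the true error term of a logarithmic sum\\ related to the Selberg sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma_q(U)=\sum_{d,e\leq U,\,(de,q)=1}\frac{\mu(d)\mu(e)}{[d,e]}\log\left(\frac{U}{d}\right)\log\left(\frac{U}{e}\right)$. Zuniga Alterman proved that $\Sigma_q(U)=\frac{q}{\varphi(q)}\log(U)-\mathfrak{s}_q+O^*\left(\frac{K_q}{\log(U)}\right)$.

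We find a third term $\mathfrak{c}_qU^{-2/3}$, with $\mathfrak{c}_q>0$, and we bound the new remainder by $O(U^{\vartheta+\varepsilon})$. Here $\vartheta=\max\{\frac{\Theta}{2}-1,2\Theta-2\}$ and $\Theta$ is the supremum of the real parts of the zeros of $\zeta$. We prove that this exponent is optimal, except possibly if $\Theta=\frac34$. From the recent zero-free half-plane $\Re(s)>\frac78$, we also obtain a power-saving error term with numerical constants, valid for all $q$ and all $U\geq1$.

As an application, we give a criterion for the Riemann hypothesis.
\end{abstract}

\section{Notation and basic definitions}

We reserve $p$ for primes, $q$ for a positive integer, $\gamma$ for Euler's constant and $\rho$ for non-trivial zeros of $\zeta$. We put $\Theta=\sup_\rho\Re(\rho)\in[\frac12,1]$ and $\log^+=\max\{\log,0\}$. The relation $f=O^*(h)$ stands for $|f|\leq h$, and $f=\Omega(h)$ is the negation of $f=o(h)$. Implied constants may depend on $q$ and on the small number $\varepsilon>0$. By $\int_{(\sigma)}$ we mean an upward integral along the line of real part $\sigma$.

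\section{Introduction}

Let $U\geq1$ and $\mathbf{L}_d=\log^+\left(\frac{U}{d}\right)$. When Selberg's sieve is run with the weights $\mu(d)\mathbf{L}_d/\log(U)$ of Barban and Vehov \cite{BV68}, its main term is governed by
\begin{equation*}
\Sigma_q(U)=\sum_{\substack{d,e\\(de,q)=1}}\frac{\mu(d)\mu(e)}{[d,e]}\mathbf{L}_d\mathbf{L}_e .
\end{equation*}
Graham \cite{Gra78} showed that $\Sigma_1(U)=\log(U)+O(1)$. Zuniga Alterman \cite[Thm.~1]{ZA22} found, for every $q$, a constant $\mathfrak{s}_q$ such that
\begin{equation}\label{ZA}
\Xi_q(U):=\Sigma_q(U)-\frac{q}{\varphi(q)}\log(U)+\mathfrak{s}_q=O^*\left(\frac{K_q}{\log(U)}\right).
\end{equation}
He computed $\mathfrak{s}_1=0.60731\ldots$ and $\mathfrak{s}_2=1.4728\ldots$, as well as values of $K_1$ (about $0.42$) and $K_2$ for $U\geq10^{25/2}$. For $q=1$, Carneiro, Chirre, Helfgott and Mej\'ia-Cordero \cite[Thm.~1.1]{CCHM} obtained the non-explicit bound $\Xi_1(U)\ll e^{-C\sqrt{\log(U)}}$; see also \cite[Thm.~10.1]{Ram12}. We know of no earlier lower bound for $\Xi_q$.

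Our aim is to find the actual size of $\Xi_q$. Define
\begin{equation*}
\mathfrak{c}_q=\frac{27\,\zeta(\frac13)}{\zeta(\frac23)^3}\prod_p\frac{(1+2p^{-\frac13})(1-p^{-1})^2}{(1+p^{-\frac13})^2(1-p^{-\frac23})}\prod_{p|q}\frac{1}{(1-p^{-\frac13})(1+2p^{-\frac13})}>0 .
\end{equation*}
Our main result, proved in \S\ref{Conclusion}, is the following.

\begin{ctheorem}\label{MAIN}
Let $q\in\mathbb{Z}_{>0}$ and $\vartheta=\max\left\{\frac{\Theta}{2}-1,\ 2\Theta-2\right\}$. Write
\begin{equation*}
\Sigma_q(U)=\frac{q}{\varphi(q)}\log(U)-\mathfrak{s}_q+\frac{\mathfrak{c}_q}{U^{2/3}}+E_q(U).
\end{equation*}
Then, for every $\varepsilon>0$,

$\mathbf{a)}$ $E_q(U)=O(U^{\vartheta+\varepsilon})$;

$\mathbf{b)}$ $E_q(U)=\Omega(U^{\vartheta-\varepsilon})$, provided that $\Theta\neq\frac34$;

$\mathbf{c)}$ under the Riemann hypothesis, $E_q(U)$ is $O(U^{-3/4+\varepsilon})$ and $\Omega(U^{-3/4}\log(U))$.
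\end{ctheorem}

Thus $\Xi_q(U)\sim\mathfrak{c}_qU^{-2/3}$ as soon as $\Theta<\frac23$. Moreover, for $0<\alpha\leq\frac12$, the bound $\Xi_q(U)\ll U^{-\alpha+\varepsilon}$ is \emph{equivalent} to $\Theta\leq1-\frac{\alpha}{2}$. We have not been able to prove $\mathbf{b)}$ when $\Theta=\frac34$; Remark \ref{exception} describes the obstacle.

The recent preprint \cite{OAI} proves that $\zeta(s)\neq0$ for $\Re(s)>\frac78$, that is,
\begin{equation}\label{QRH}
\Theta\leq\tfrac78 .
\end{equation}
Theorem \ref{MAIN} does not depend on \eqref{QRH}. Together they give $\Xi_q(U)\ll U^{-1/4+\varepsilon}$, and refinements such as \cite{Liu} carry over in the same way. The next result uses \eqref{QRH} to make a power saving explicit, with no restriction on $q$ or $U$.

\begin{ctheorem}\label{EXPL}
Let $\mathrm{A}_q=\prod_{p|q}(1+4p^{-3/5})$. Given \eqref{QRH}, for all $q\in\mathbb{Z}_{>0}$ and $U\geq1$,
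\begin{equation*}
|\Xi_q(U)|\leq\mathrm{A}_q\min\left\{\left(\frac{30}{U^{1/5}}+\frac{0.06}{U^{1/20}}\right)^2,\ \frac{10^9}{U^{1/5}}\right\}.
\end{equation*}
In particular, \eqref{ZA} holds with $K_q=0.35\,\mathrm{A}_q$ if $U\geq10^{25/2}$, and with $K_q=0.0003\,\mathrm{A}_q$ if $U\geq10^{30}$.
\end{ctheorem}

We start from the double contour integral used in \cite{CCHM}. For $\Theta\geq\frac34$, part $\mathbf{a)}$ only requires moving its contours. To go further, we extract three more zeta factors from the Euler product. The poles of two of them pinch the contour, and this produces the term $U^{-2/3}$. The hardest point is $\mathbf{b)}$ for $\Theta\geq\frac23$, where the error comes from \emph{pairs} of zeros and the supremum $\Theta$ need not be attained. We handle it in \S\ref{C} by a positivity argument that replaces Landau's theorem on Laplace transforms. Theorem \ref{EXPL} rests instead on an exact identity for $\Xi_q$, Proposition \ref{identity}.

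Finally, in \S\ref{Application} we deduce the following criterion, which is independent of \eqref{QRH}.

\begin{ctheorem}\label{RH}
Fix $q\in\mathbb{Z}_{>0}$. The Riemann hypothesis holds if and only if
\begin{equation*}
E_q(U)\ll U^{-3/4+\varepsilon}\ \text{ for all }\varepsilon>0\qquad\text{and}\qquad\int_1^\infty\Xi_q(U)\frac{dU}{\sqrt U}=\frac{4q}{\varphi(q)}-2\mathfrak{s}_q .
\end{equation*}
\end{ctheorem}

\section{Bounds on the zeta function, an Euler product and a M\"obius sum}\label{bounds}

We will use Littlewood's bound: if $\Theta<1$, $\sigma\geq\Theta+\varepsilon$ and $|t|\geq2$, then
\begin{equation}\label{Lit}
\log\zeta(\sigma+it)\ll(\log|t|)^{\frac{\max\{1-\sigma,0\}}{1-\Theta}+\varepsilon},\qquad\text{so that}\qquad\zeta(\sigma+it)^{\pm1}\ll|t|^\varepsilon .
\end{equation}
This is \cite[Thm.~14.2]{Tit} for $\Theta=\frac12$, and the proof is the same for any $\Theta<1$. The second bound is trivial if $\Theta=1$. We also recall that every $\rho$ satisfies $|\Im(\rho)|>14$.

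Given $s_1,s_2\in\mathbb{C}$ and a prime $p$, we always write
\begin{equation*}
u=s_1+s_2-1,\qquad a=p^{-s_1},\qquad b=p^{-s_2},\qquad c=pab=p^{-u}.
\end{equation*}
For $\Re(s_1),\Re(s_2)>1$, we have
\begin{equation}\label{F}
F_q(s_1,s_2):=\sum_{\substack{d,e\\(de,q)=1}}\frac{\mu(d)\mu(e)(d,e)}{d^{s_1}e^{s_2}}=\prod_{p\nmid q}(1-a-b+c)=\frac{\zeta(u)}{\zeta(2u)}\,\frac{W(s_1,s_2)}{\zeta(s_1)\zeta(s_2)},
\end{equation}
where $W(s_1,s_2)=\zeta(s_1+u)\zeta(s_2+u)H_q(s_1,s_2)$ and
\begin{equation*}
H_q(s_1,s_2)=\prod_p\frac{(1-a-b+c)(1-ac)(1-bc)}{(1+c)(1-a)(1-b)}\prod_{p|q}\frac{1}{1-a-b+c}.
\end{equation*}

\begin{lemma}\label{Euler}
Let $\mathcal{R}_\varepsilon$ be the region where $\Re(s_j)\geq\frac12+\varepsilon$ and $\Re(s_j+2u)\geq1+\varepsilon$ for $j=1,2$.

$\mathbf{a)}$ On $\mathcal{R}_\varepsilon$, the function $H_q$ has a bounded holomorphic logarithm. Moreover, $H_q(s,\overline{s})>0$ and $W(1,u)=\frac{q}{\varphi(q)}\zeta(2u)$.

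$\mathbf{b)}$ The function $\zeta(4u)H_q(1-u,2u)$ extends holomorphically to $\frac15<\Re(u)<\frac13$, and it has no zeros with $\frac14\leq\Re(u)<\frac13$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{LY}
1-a-b+c=(1-a)\left(1-\sqrt p\,b\cdot\frac{p^{-1/2}-\sqrt p\,a}{1-a}\right),
\end{equation}
and the last fraction has modulus at most $1$ when $|\sqrt p\,a|\leq1$. By symmetry, $1-a-b+c\neq0$ if $\Re(s_1),\Re(s_2)\geq\frac12$ and one of these inequalities is strict. (This is the simplest case of the Lee--Yang theorem \cite{LY}.)

On $\mathcal{R}_\varepsilon$, it follows from \eqref{LY} that each local factor of $H_q$ is a product of terms $(1-\omega)^{\pm1}$ with $|\omega|\leq p^{-\varepsilon}$, so it has a bounded holomorphic logarithm. Also,
\begin{equation*}
\frac{1-a-b+c}{1+c}=1-(a+b)(1-c)+O\big((|a|+|b|)|c|^2\big).
\end{equation*}
Hence the factor at $p\nmid q$ is $1+O\big((|a|+|b|)|c|^2+|a|^2+|b|^2\big)=1+O(p^{-1-\varepsilon})$, which proves the first claim. If $b=\overline a$, then $c>0$ and $1-a-b+c=|1-a|^2+(p-1)|a|^2$, so every factor is positive. If $s_1=1$, then $a=\frac1p$, $b=c$ and $1-a-b+c=1-\frac1p$, so $H_q(1,u)=\frac{q}{\varphi(q)}\zeta(1+u)^{-1}$. This proves $\mathbf{a)}$.

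In $\mathbf{b)}$, we have $b=c^2$, $ac=\frac1p$ and $|a|\leq|c|$. The factor at $p\nmid q$ is
\begin{align*}
\left(1-\frac1p\right)\frac{1-c^3}{1-c^2}\left(1+\frac{p^{-1}-c^2}{(1+c)(1-a)}\right)&=\frac{(1-c^3)(1+c-c^2)}{(1-c^2)(1+c)}+O\left(\frac{|c|}{p}\right)\\
&=1-c^4+O\left(|c|^5+\frac{|c|}{p}\right).
\end{align*}
So the product for $\zeta(4u)H_q(1-u,2u)$ converges absolutely and locally uniformly in the strip. By \eqref{LY}, none of its factors vanishes when $\Re(u)\geq\frac14$.
\end{proof}

The rest of this section is needed only for Theorem \ref{EXPL}. Let $m(x)=\sum_{n\leq x}\frac{\mu(n)}{n}$. We quote
\begin{align}
|m(x)|&\leq\sqrt{2/x}&&\text{if }0<x\leq10^{14}&&\text{\cite[Lemma 5.10]{Hel19}},\label{m1}\\
|m(x)|&\leq\frac{3}{\pi10^{10}}+\frac{11.39}{\sqrt x}&&\text{if }x\geq1&&\text{\cite[Cor.~1.3]{CH}}.\label{m2}
\end{align}

\begin{lemma}\label{L2}
If $\Theta\leq\frac78$, then $\int_1^\infty m(x)\frac{dx}{x}=1$ and $\int_1^\infty m(x)^2x^{1/5}\frac{dx}{x}\leq600^2$.
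\end{lemma}

\begin{proof}
Put $Z(s)=(s-1)\zeta(s)$. Perron's formula and \eqref{Lit} give $m(x)\ll x^{-1/9}$. Hence $\int_1^\infty m(x)x^{-s}dx=1/Z(s)$ for $\Re(s)\geq0.9$. Taking $s=1$ gives the first claim. By Plancherel's theorem, the second integral equals $\frac{1}{2\pi}\int_{\mathbb{R}}|Z(0.9+it)|^{-2}dt$.

If $s=0.9+it$ with $|t|\leq1$, the formula $Z(s)=\frac{s+1}{2}-s(s-1)\int_1^\infty(\{x\}-\frac12)x^{-s-1}dx$ gives $|Z(s)|\geq0.95-\frac{|s(s-1)|}{1.8}>\frac16$.

Now let $s=\sigma+it$ with $|t|\geq1$ and $0.9\leq\sigma\leq1.2$. By the Hadamard product,
\begin{equation*}
D(\sigma):=\sum_\rho\Re\frac{1}{s-\rho}=\Re\frac{Z'}{Z}(s)+\omega(\sigma),\qquad\omega(\sigma)=\frac12\Re\frac{\Gamma'}{\Gamma}\left(1+\frac s2\right)-\frac{\log(\pi)}{2}.
\end{equation*}
Since $|\frac{\Gamma'}{\Gamma}(z)-\log(z)|\leq\frac{1}{\Re(z)}$ for $\Re(z)>0$, we have $-1.27\leq\omega(\sigma)-\frac12\log|t|\leq0.04$. As $|\frac{\zeta'}{\zeta}(1.2+it)|\leq5$ and $\Re\frac{1}{0.2+it}\leq0.2$, we get $D(1.2)\leq5.24+\frac12\log|t|$.

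The function $x\mapsto\frac{x^2}{x^2+y^2}$ is non-decreasing for $x>0$, and $\Re(\rho)\leq0.875$. Comparing term by term, we deduce that $D(\sigma)\leq\frac{0.325}{\sigma-0.875}D(1.2)$. As $0.325\log(13)<0.84$,
\begin{equation*}
\log\left|\frac{Z(1.2+it)}{Z(0.9+it)}\right|=\int_{0.9}^{1.2}\big(D(\sigma)-\omega(\sigma)\big)d\sigma\leq4.783+0.27\log|t|.
\end{equation*}
Since $|Z(1.2+it)|\geq|t|/\zeta(1.2)\geq|t|/5.6$, we obtain $|Z(0.9+it)|^{-1}\leq670|t|^{-0.73}$. The integral is thus at most $\frac1\pi\left(36+\frac{670^2}{0.46}\right)<600^2$.
\end{proof}

\section{The Mellin transform of the logarithmic sum}\label{Mellin}

For $\Re(u)>1$, let $\M(u)=\int_1^\infty\Sigma_q(U)U^{-u}dU$. Define
\begin{gather*}
g(s)=\frac{1}{(s-1)^2\zeta(s)},\qquad\Psi(s_1,s_2)=g(s_1)g(s_2)W(s_1,s_2),\\
J(u)=\frac{1}{2\pi}\int_{\mathbb{R}}\Psi\left(\frac{1+u}{2}+it,\frac{1+u}{2}-it\right)dt .
\end{gather*}
By \eqref{Lit} and Lemma \ref{Euler},
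\begin{equation}\label{decay}
\Psi(s_1,s_2)\ll(1+|\Im(s_1)|)^{-7/4}(1+|\Im(s_2)|)^{-7/4}
\end{equation}
on the part of $\mathcal{R}_\varepsilon$ where $\Re(s_j)\geq\Theta+\varepsilon$, $|s_j-1|\geq\varepsilon$ and $|s_j+u-1|\geq\varepsilon$ for $j=1,2$. Therefore $J$ is holomorphic for $\Re(u)>\max\{\frac15,2\Theta-1\}$, off the lines $\Re(u)=\frac13$ and $\Re(u)=1$.

Insert $\mathbf{L}_d=\frac{1}{2\pi i}\int_{(\sigma)}\left(\frac Ud\right)^{s-1}\frac{ds}{(s-1)^2}$, with $\sigma>1$, twice in $\Sigma_q(U)$. By \eqref{F} and Mellin inversion,
\begin{equation}\label{inv}
\M(u)=\frac{\zeta(u)}{\zeta(2u)}J(u)\quad\text{if }\Re(u)>1,\qquad\Sigma_q(U)=\frac{1}{2\pi i}\int_{(2)}\M(u)U^{u-1}du .
\end{equation}

Consider $\Phi_u(s)=\frac{\zeta(u)}{\zeta(2u)}\Psi(s,1+u-s)$. Apart from those caused by zeros of $\zeta$, its poles are $s=1$, $1-u$, $u$ and $2u$. By Lemma \ref{Euler}, the residues at the first two are
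\begin{equation}\label{YR}
Y(u)=\frac{q}{\varphi(q)(u-1)^2},\qquad R(u)=\frac{\zeta(u)}{\zeta(1-u)}\,\frac{\zeta(3u)}{\zeta(2u)^2}\,\frac{H_q(1-u,2u)}{u^2(2u-1)^2}.
\end{equation}
As $\Psi$ is symmetric, the residues at $s=u$ and $s=2u$ are $-Y(u)$ and $-R(u)$. Note that $R$ has a simple pole at $u=\frac13$, with residue $27\zeta(\frac13)\zeta(\frac23)^{-3}H_q(\frac23,\frac23)=\mathfrak{c}_q$.

Set $u_*=1+\vartheta=\max\{\frac\Theta2,2\Theta-1\}$, and observe that $u_*<\frac13$ exactly when $\Theta<\frac23$. The next three lemmas are proved in \S\ref{A}, \S\ref{B} and \S\ref{C}.

\begin{lemma}\label{cont}
Suppose that $\Theta<1$. Then $\M$ extends meromorphically to $\Re(u)>u_*$, where
\begin{equation}\label{Mform}
\M(u)=\frac{\zeta(u)}{\zeta(2u)}J(u)+
\begin{cases}
2Y(u)&\text{if }\frac13<\Re(u)<1,\\
2Y(u)+2R(u)&\text{if }\Re(u)<\frac13.
\end{cases}
\end{equation}
At $u=1$, the function $\M-Y$ has at most a simple pole. If $\Theta<\frac23$, then $\M$ has a simple pole at $u=\frac13$ with residue $\mathfrak{c}_q$. There are no other poles. Moreover, $\M(u)\ll|\Im(u)|^{-5/4}$ for $u_*+\varepsilon\leq\Re(u)\leq2$ and $|\Im(u)|\geq1$.
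\end{lemma}

\begin{lemma}\label{poles}
Suppose that $\Theta<\frac23$. Then $\M$ extends meromorphically to $\Re(u)>\max\{\frac15,2\Theta-1\}$. If $\rho$ has multiplicity $n$, $\Re(\rho)\geq\frac12$ and $\Re(\frac\rho2)>2\Theta-1$, then $\M$ has a pole of order $2n$ at $\frac\rho2$.
\end{lemma}

\begin{lemma}\label{sing}
Suppose that $\Theta\geq\frac23$. For $u$ near $u_*$ with $\Re(u)>u_*$, let
\begin{equation*}
\M_*(u)=\frac{\zeta(2u)}{\zeta(u)}\times
\begin{cases}
\M(u)-2Y(u)-R(u)&\text{if }\Theta=\frac23,\\
\M(u)-2Y(u)&\text{if }\frac23<\Theta<1,\\
\M(u)-Y(u)&\text{if }\Theta=1.
\end{cases}
\end{equation*}
Then $\M_*$ has no holomorphic extension to a neighborhood of $u_*$.
\end{lemma}

\subsection{The continuation of $\M$}\label{A}

\begin{proofbold}{Lemma~\ref{cont}}
Call $\Re(s)=\frac{1+\Re(u)}{2}$ the central line. The integral of $\frac{1}{2\pi i}\Phi_u$ along it is $\frac{\zeta(u)}{\zeta(2u)}J(u)$. Fix a sufficiently small $\eta>0$. All contour shifts below are justified by \eqref{decay}.

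For $1<\Re(u)\leq1+\eta$, move the central line to the left, past $s=1$. This gives
\begin{equation}\label{near1}
\M(u)=Y(u)+\frac{1}{2\pi i}\int_{(1-2\eta)}\Phi_u(s)ds .
\end{equation}
For $|\Re(u)-1|\leq\eta$, this integral is $\zeta(u)$ times a holomorphic function. So \eqref{near1} continues $\M$ to that strip. When $1-\eta\leq\Re(u)<1$, we move right to the central line. We cross only $s=u$ and gain a second $Y(u)$. This is the first case of \eqref{Mform}.

Suppose now that $\Theta<\frac23$. For $\frac13<\Re(u)\leq\frac13+\eta$, moving the central line past $s=1-u$ gives
\begin{equation}\label{near13}
\M(u)=2Y(u)+R(u)+\frac{1}{2\pi i}\int_{(\frac23-3\eta)}\Phi_u(s)ds .
\end{equation}
This integral is holomorphic for $|\Re(u)-\frac13|\leq\eta$, because $1-u$ and $2u$ stay to the right of its line. When $\Re(u)<\frac13$, returning to the central line crosses only $s=2u$. This is the second case of \eqref{Mform}. The assertions on poles follow from these formulas and \eqref{YR}.

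For the growth bound, use \eqref{near1} and \eqref{near13} in their strips, and the central line elsewhere. By \eqref{decay}, each integral of $\Psi$ is $O(|\Im(u)|^{-7/4})$. By \eqref{Lit} and the convexity bound, $\frac{\zeta(u)}{\zeta(2u)}\ll|\Im(u)|^{1/2}$ and $R(u)\ll|\Im(u)|^{-3}$.
\end{proofbold}

\subsection{The poles at $\rho/2$}\label{B}

\begin{proofbold}{Lemma~\ref{poles}}
By Lemma \ref{Euler} $\mathbf{b)}$, the second case of \eqref{Mform} provides the continuation. At $u=\frac\rho2$, the function $J$ is holomorphic, so $\frac{\zeta(u)}{\zeta(2u)}J(u)$ has a pole of order at most $n$.

On the other hand, $\zeta(2u)^{-2}$ has a pole of order $2n$, and the other factors of $R$ are finite and non-zero at $\frac\rho2$. For $\frac{\zeta(u)}{\zeta(1-u)}$, this follows from the functional equation. For $\zeta(3u)$, it holds because $\Re(3u)\geq\frac34>\Theta$. For $H_q(1-u,2u)$, it follows from Lemma \ref{Euler} $\mathbf{b)}$, as $\zeta(2\rho)$ is finite and non-zero.
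\end{proofbold}

\subsection{The singularity at $2\Theta-1$}\label{C}

If $W$ were constant, $J$ would be the Laplace transform of a square, and Landau's theorem would apply. All we know is that $W(s,\overline s)$ is positive and that $W$ varies slowly. We therefore test $J$ against a Gaussian, and show that the result is close to a positive integral. Step 2 below is a G\aa rding-type inequality. It uses the reproducing kernel of Bargmann \cite{Bar}, in the spirit of the wave packets of C\'ordoba and Fefferman \cite{CF}.

\begin{proofbold}{Lemma~\ref{sing}}
By symmetry, $J=J_0+\frac1\pi J_+$, where $J_0$ is the contribution of $|t|\leq6$ and
\begin{equation*}
J_+(u)=\int_6^\infty\Psi\left(\frac{1+u}{2}+it,\frac{1+u}{2}-it\right)dt .
\end{equation*}
If $\frac23<\Theta<1$, then $J_0$ is holomorphic at $u_*$. If $\Theta=\frac23$ or $\Theta=1$, indent the path of $J_0$ so that it passes to the left of $s=\Theta$. The new integral is holomorphic at $u_*$, and the residue of $\Phi_u$ picked up is $R(u)$ or $Y(u)$, respectively. In all cases, by \eqref{inv} and \eqref{Mform}, $\M_*-\frac1\pi J_+$ extends holomorphically to a neighborhood of $u_*$.

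Assume then, for a contradiction, that $J_+$ extends holomorphically to the disc $|u-u_*|\leq2\delta$. We may suppose that $\delta\leq10^{-3}$ and, if $\Theta>\frac23$, that $3\Theta-9\delta>2$. Put
\begin{equation*}
\ell=\frac\delta3,\qquad\kappa=\Theta+\frac{\ell}{10},\qquad\theta=\kappa-\ell .
\end{equation*}
Let $K\to\infty$. No constant in this proof depends on $K$.

Set $V(x,y)=W(x,\overline y)=\zeta(2x+\overline y-1)\zeta(x+2\overline y-1)H_q(x,\overline y)$. Suppose that $x$ and $y$ have real parts within $3\delta$ of $\Theta$, imaginary parts at least $3$, and $|x-y|\leq1$. Both arguments of $\zeta$ then have real part at least $3\Theta-1-9\delta$. This exceeds $1$ if $\Theta>\frac23$, and $0.99$ if $\Theta=\frac23$. So \eqref{Lit} and Lemma \ref{Euler} give $\log V(x,y)\ll(\log\Im(x))^{1/4}$ and $v(x):=V(x,x)>0$.

Let $\mathcal{S}$ be the rectangle $|\Re(z)-\Theta|\leq2\delta$, $4\leq\Im(z)\leq e^K+1$. By Cauchy's estimate, there is a constant $C$ such that, for $z,w\in\mathcal{S}$ with $|z-w|\leq5\delta$,
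\begin{equation}\label{slow}
|\log V(z,w)|\leq CK^{\frac14},\qquad\left|\log\frac{V(z,w)}{v(z)}\right|+\left|\log\frac{v(w)}{v(z)}\right|\leq CK^{\frac14}|z-w| .
\end{equation}
Let $\mathcal{C}$ be the polygonal path through $\theta+5i$, $\kappa+5i$ and $\kappa+ie^K$. We study
\begin{equation*}
T=\iint_{\substack{x,y\in\mathcal{C}\\|\Im(x-y)|\leq\delta}}g(x)g(\overline y)V(x,y)\,e^{K(x+\overline y-2\theta)^2}dx\,d\overline y .
\end{equation*}

\emph{Step 1: $T\ll e^{K\ell^2}$.} The exponential has modulus at most $e^{4K\ell^2}$. By \eqref{decay}, prolonging $\mathcal{C}$ to $\kappa+i\infty$ thus changes $T$ by $O(1)$.

If $\Im(x)<6$, we can deform the path of $y$, keeping its endpoints, into segments lying on $\Re(y)=\theta$ and on $|\Im(x-y)|=\delta$. On these, $\Re\big((x+\overline y-2\theta)^2\big)\leq\max\{\ell^2,4\ell^2-\delta^2\}=\ell^2$. So such $x$ contribute $O(e^{K\ell^2})$.

If $\Im(x)\geq6$, substitute $u=x+\overline y-1=2\kappa-1+i\tau$. These $x$ contribute
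\begin{equation*}
\int_{-\delta}^{\delta}\left(J_+(u)+\frac1i\int_{\kappa+6i}^{\frac{1+u}{2}+6i}\Psi(s,1+u-s)ds\right)e^{K(u+1-2\theta)^2}d\tau .
\end{equation*}
The bracket is holomorphic for $|u-u_*|\leq2\delta$. Move the segment to $\Re(u)=2\theta-1$. The exponential has modulus at most $1$ on the new segment and on both horizontal sides, so the integral is $O(1)$.

\emph{Step 2: $T$ is nearly a positive integral.} Let $\lambda$ be $\frac{2K}{\pi}$ times Lebesgue measure on $\mathbb{C}$, and define
\begin{equation*}
P(x,y)=\exp\Big(K\big((x+\overline y-2\theta)^2-2(\Re(x)-\theta)^2-2(\Re(y)-\theta)^2\big)\Big).
\end{equation*}
Then $P(y,x)=\overline{P(x,y)}$ and $|P(x,y)|=e^{-K|x-y|^2}$, so that $\int|P(x,z)|d\lambda(z)=2$. Also,
\begin{equation*}
P(x,z)P(z,y)=P(x,y)\,e^{-2K|z-x|^2}e^{-2K(z-x)(\overline x-\overline y)}.
\end{equation*}
By the mean value property, if $f$ is holomorphic for $|z-x|\leq r$, then
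\begin{equation}\label{repr}
\int_{|z-x|\leq r}P(x,z)f(z)P(z,y)d\lambda(z)=(1-e^{-2Kr^2})f(x)P(x,y).
\end{equation}

Consider the complex measure $d\nu(x)=g(x)e^{2K(\Re(x)-\theta)^2}dx$ on $\mathcal{C}$. Its total variation satisfies $\|\nu\|\ll e^{2K\ell^2}$. Put
\begin{equation*}
B(z)=\int_{\mathcal{C}}P(x,z)d\nu(x),\qquad N=\int_{\mathcal{S}}v|B|^2d\lambda,\qquad\mathcal{E}=e^{-K\delta^2+CK^{1/4}},
\end{equation*}
and note that $\mathcal{E}\|\nu\|^2=o(1)$. Let $Q(z,w)=V(z,w)P(z,w)$ if $z,w\in\mathcal{S}$ and $|z-w|\leq5\delta$, and $Q(z,w)=0$ otherwise. We claim that, for $x,y\in\mathcal{C}$,
\begin{equation}\label{PQP}
\iint P(x,z)Q(z,w)P(w,y)d\lambda(z)d\lambda(w)=Q(x,y)+O(\mathcal{E}).
\end{equation}
Indeed, restricting to the discs $|z-x|\leq\delta$ and $|w-y|\leq\delta$, which lie in $\mathcal{S}$, costs $O(\mathcal{E})$. If $|x-y|\leq3\delta$, we then apply \eqref{repr} in $z$ and its conjugate in $w$. If $|x-y|>3\delta$, then $|z-w|>\delta$ and both sides are $O(\mathcal{E})$.

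Since $Q(x,y)\ll\mathcal{E}$ for $|\Im(x-y)|>\delta$, integrating \eqref{PQP} against $d\nu(x)d\overline\nu(y)$ yields
\begin{equation}\label{BQB}
T=\iint_{\substack{z,w\in\mathcal{S}\\|z-w|\leq5\delta}}B(z)V(z,w)P(z,w)\overline{B(w)}\,d\lambda(z)d\lambda(w)+o(1).
\end{equation}
By \eqref{slow}, $|V(z,w)-v(z)|\,|P(z,w)|\leq\sqrt{v(z)v(w)}\,k(|z-w|)$, where
\begin{equation*}
k(r)=\big(e^{CK^{1/4}r}-1\big)e^{CK^{1/4}r-Kr^2},\qquad\int k(|z|)d\lambda(z)\ll K^{-\frac14}.
\end{equation*}
By the Cauchy--Schwarz inequality, replacing $V(z,w)$ by $v(z)$ in \eqref{BQB} costs $O(K^{-1/4}N)$.

Next, $|B|\leq\|\nu\|$ everywhere, $|B|\leq e^{-K\delta^2}\|\nu\|$ outside $\mathcal{S}$, and $\int|B|d\lambda\leq2\|\nu\|$. So letting $w$ run over all of $\mathbb{C}$ costs $O(\mathcal{E}\|\nu\|^2)$. Finally, \eqref{repr} with $f=1$ and $r\to\infty$ gives $\int P(z,w)\overline{B(w)}d\lambda(w)=\overline{B(z)}$. Hence $T=(1+O(K^{-1/4}))N+o(1)$ and, by Step 1,
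\begin{equation}\label{Nup}
N\ll e^{K\ell^2}.
\end{equation}

\emph{Step 3: one zero makes $N$ larger.} Fix a zero $\rho_0$ with $\Im(\rho_0)>0$ and $\Re(\rho_0)\geq\Theta-\frac{\ell}{10}=\theta+0.8\ell$. Let $|z-\rho_0|\leq\frac{\ell}{10}$. We have
\begin{equation*}
B(z)=\int_{\mathcal{C}}g(x)\,e^{K(x+\overline z-2\theta)^2-2K(\Re(z)-\theta)^2}dx ,
\end{equation*}
and the exponential has modulus $e^{K\phi_x(z)}$, where $\phi_x(z)=2(\Re(x)-\theta)^2-|x-z|^2$.

Fix a rectangle $\theta'\leq\Re(x)\leq\kappa$, $|\Im(x-\rho_0)|\leq\delta'$, with $\theta\leq\theta'\leq\theta+\frac{\ell}{10}$ and $\delta\leq\delta'\leq2\delta$, whose boundary avoids the zeros. Push $\mathcal{C}$ across it. On the new path $\phi_x(z)\leq\frac{\ell^2}{50}$. So $B(z)$ is a sum of residues at the finitely many zeros in the rectangle, plus $O(e^{K\ell^2/50})$.

For such a zero $\rho$, of multiplicity $n$, we have $\Re(\rho+\overline z-2\theta)\geq0.7\ell$. Its residue therefore has modulus $\asymp K^{n-1}e^{K\phi_\rho(z)}$ for large $K$. For $\rho\neq\rho'$, the function $\phi_\rho-\phi_{\rho'}$ is affine and non-constant. Hence there is a small closed disc of values of $z$, independent of $K$, on which one $\phi_\rho$ strictly exceeds all the others. As $\phi_{\rho_0}(z)\geq1.27\ell^2$, we get $|B(z)|\gg e^{K\ell^2}$ on that disc. Thus $N\gg e^{2K\ell^2}$, which contradicts \eqref{Nup}.
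\end{proofbold}

\section{Secondary term and conclusion}\label{Conclusion}

\subsection{The order of the error term}

\begin{proofbold}{Theorem~\ref{MAIN}}
If $\Theta=1$, part $\mathbf{a)}$ follows from \eqref{ZA}. Otherwise, we use Lemma \ref{cont} to move the line in \eqref{inv} to $\Re(u)=u_*+\varepsilon$. The new integral is $O(U^{\vartheta+\varepsilon})$. The pole at $1$ gives $\frac{q}{\varphi(q)}\log(U)$ plus a constant, which must be $-\mathfrak{s}_q$ by \eqref{ZA}. If $\Theta<\frac23$, the pole at $\frac13$ gives $\mathfrak{c}_qU^{-2/3}$. If $\Theta\geq\frac23$, this term is $O(U^\vartheta)$. This proves $\mathbf{a)}$.

For the lower bounds, we use the identity
\begin{equation}\label{ME}
\M(u)=Y(u)-\frac{\mathfrak{s}_q}{u-1}+\frac{\mathfrak{c}_q}{u-\frac13}+\int_1^\infty E_q(U)U^{-u}dU .
\end{equation}
It continues $\M$ to any half-plane in which the integral converges absolutely.

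Let $\Theta<\frac23$ and let $\rho$ be as in Lemma \ref{poles}. If $E_q(U)=o(U^{\Re(\rho)/2-1}\log(U))$, then \eqref{ME} gives $\M(\frac\rho2+\eta)=o(\eta^{-2})$ as $\eta\to0^+$, contrary to that lemma. Since $\frac\Theta2>2\Theta-1$, we may take $\Re(\rho)$ arbitrarily close to $\Theta$. This proves $\mathbf{b)}$ for $\Theta<\frac23$ and, together with $\mathbf{a)}$, it proves $\mathbf{c)}$.

Let $\Theta\geq\frac23$ with $\Theta\neq\frac34$, and suppose that $E_q(U)\ll U^{\vartheta-\varepsilon}$. Then \eqref{ME} holds near $u_*$. So the last factor in the definition of $\M_*$ is holomorphic at $u_*$ if $\Theta<1$, and has at most a simple pole if $\Theta=1$. As $u_*\in[\frac13,1]\setminus\{\frac12\}$, the function $\frac{\zeta(2u)}{\zeta(u)}$ is holomorphic at $u_*$, and it vanishes there if $\Theta=1$. Thus $\M_*$ is holomorphic at $u_*$, contrary to Lemma \ref{sing}.
\end{proofbold}

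\begin{remark}\label{exception}
A pair of zeros $\rho,\rho'$ affects $\M$ at $u=\rho+\rho'-1$, with the weight $\frac{\zeta(u)}{\zeta(2u)}$. If $\Re(\rho)=\frac34$, this weight vanishes for $\rho'=\overline\rho$. It also vanishes for $\rho'=\rho$ if the point $2\rho-1$ of the critical line happens to be a zero. We do not know how to exclude such a coincidence.
\end{remark}

\subsection{The explicit estimation}

Throughout this subsection we assume \eqref{QRH}. Put $h_p(a)=\frac{a(1-pa)}{1-a}$. Expanding both sides shows that $\frac{(1-a-b+c)(1-c)}{(1-a)(1-b)}=1-h_p(a)h_p(b)$. Hence
\begin{equation}\label{G}
\frac{\zeta(s_1)\zeta(s_2)}{\zeta(u)}F_q(s_1,s_2)=\prod_{p\nmid q}\big(1-h_p(a)h_p(b)\big)\prod_{p|q}\frac{1-c}{(1-a)(1-b)}=:\sum_{j,k}\frac{\beta_q(j,k)}{j^{s_1}k^{s_2}} .
\end{equation}
We will check in \S\ref{calcul} that
\begin{equation}\label{60}
\sum_{j,k}\frac{|\beta_q(j,k)|}{(jk)^{4/5}}\leq60\,\mathrm{A}_q .
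\end{equation}
For $t>0$, let $S(t)=\sum_{n\leq t}\frac1n$ and $r(t)=S(t)-\log(t)-\gamma$. If $t\geq1$, the Euler--Maclaurin formula gives $|r(t)|\leq\frac{1}{2t}+\frac{1}{6t^2}$. If $t<1$, then $-\gamma\leq r(t)\leq\log(\frac1t)$. Therefore
\begin{equation}\label{r}
|r(t)|\leq\frac{t^{-\alpha}}{e\alpha}\qquad\text{for }t>0\text{ and }0<\alpha\leq\tfrac25 .
\end{equation}

\begin{proposition}\label{identity}
For all $U\geq1$,
\begin{equation*}
\Xi_q(U)=-\sum_{j,k}\frac{\beta_q(j,k)}{jk}\int_1^\infty\!\!\int_1^\infty m(x)m(y)\,r\left(\frac{U}{\min\{jx,ky\}}\right)\frac{dx\,dy}{xy}.
\end{equation*}
\end{proposition}

\begin{proof}
All sums and integrals below converge absolutely, by \eqref{60} and Lemma \ref{L2}. Let $\check m(X)=\sum_{n\leq X}\frac{\mu(n)}{n}\log(\frac Xn)=\int_0^Xm(x)\frac{dx}{x}$. Comparing coefficients in \eqref{G}, we get
\begin{align*}
\Sigma_q(U)&=\sum_{j,k}\frac{\beta_q(j,k)}{jk}\sum_n\frac1n\,\check m\left(\frac{U}{jn}\right)\check m\left(\frac{U}{kn}\right)\\
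&=\sum_{j,k}\frac{\beta_q(j,k)}{jk}\iint m(x)m(y)\,S\left(\frac{U}{\max\{jx,ky\}}\right)\frac{dx\,dy}{xy}.
\end{align*}
Write $S\big(\frac{U}{\max\{jx,ky\}}\big)=S\big(\frac{U}{jx}\big)+S\big(\frac{U}{ky}\big)-S\big(\frac{U}{\min\{jx,ky\}}\big)$.

As $h_p(\frac1p)=0$, the series \eqref{G} is identically $\frac{q}{\varphi(q)}$ when $s_2=1$. So $\sum_k\frac{\beta_q(j,k)}{k}$ equals $\frac{q}{\varphi(q)}$ for $j=1$ and vanishes for $j>1$. Moreover, $\int m(y)\frac{dy}{y}=1$, and M\"obius inversion gives
\begin{equation*}
\int m(x)S\left(\frac Ux\right)\frac{dx}{x}=\sum_n\frac1n\,\check m\left(\frac Un\right)=\log(U).
\end{equation*}
Each of the first two terms thus contributes $\frac{q}{\varphi(q)}\log(U)$.

In the third, we insert $S=\log+\gamma+r$. We obtain $-\frac{q}{\varphi(q)}\log(U)$, a constant, and the expression in the statement. The latter tends to $0$ by \eqref{r} with $\alpha=\frac{1}{20}$, so the constant is $-\mathfrak{s}_q$.
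\end{proof}

\begin{proofbold}{Theorem~\ref{EXPL}}
By \eqref{m2}, $|m|\leq f_1+f_2$ on $[1,\infty)$, where
\begin{equation*}
f_1(x)=\begin{cases}|m(x)|&\text{if }x\leq10^{14},\\11.39/\sqrt x&\text{if }x>10^{14},\end{cases}\qquad
f_2(x)=\begin{cases}10^{-10}&\text{if }x\leq10^{120},\\|m(x)|&\text{if }x>10^{120}.\end{cases}
\end{equation*}
Let $\eta_1=\frac15$, $\eta_2=\frac{1}{20}$ and $I_i=\int_1^\infty f_i(x)x^{\eta_i}\frac{dx}{x}$. The function $m$ equals $1$, $\frac12$, $\frac16$ on $[1,2)$, $[2,3)$, $[3,5)$. Using these values and \eqref{m1} for $I_1$, and Cauchy--Schwarz with Lemma \ref{L2} for $I_2$, we find
\begin{align*}
I_1&\leq1.098+\tfrac{10}{3}\sqrt2\cdot5^{-0.3}+\tfrac{10}{3}\cdot11.39\cdot10^{-4.2}<4.01,\\
I_2&\leq20\cdot10^{-10}\cdot10^6+600\sqrt{10}\cdot10^{-6}<0.004 .
\end{align*}
In Proposition \ref{identity}, we treat the term $f_i(x)f_l(y)$ by \eqref{r} with $\alpha=\eta_i+\eta_l\geq2\sqrt{\eta_i\eta_l}$, which gives
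\begin{equation*}
\left|r\left(\frac{U}{\min\{jx,ky\}}\right)\right|\leq\frac{(jk)^{1/5}}{2e\sqrt{\eta_i\eta_l}}\left(\frac xU\right)^{\eta_i}\left(\frac yU\right)^{\eta_l}.
\end{equation*}
Hence, by \eqref{60},
\begin{equation*}
|\Xi_q(U)|\leq\frac{60\,\mathrm{A}_q}{2e}\left(\frac{\sqrt5\,I_1}{U^{1/5}}+\frac{\sqrt{20}\,I_2}{U^{1/20}}\right)^2\leq\mathrm{A}_q\left(\frac{30}{U^{1/5}}+\frac{0.06}{U^{1/20}}\right)^2 .
\end{equation*}
The last expression, multiplied by $\log(U)$, decreases for $U\geq e^{10}$. Evaluating it at $10^{25/2}$ and $10^{30}$ gives the stated values of $K_q$.

For the other bound, take $\alpha=\frac15$ in \eqref{r} and write $\min\{jx,ky\}^{1/5}=(jkxy)^{1/10}e^{-\frac{1}{10}|\log\frac{jx}{ky}|}$. As $\int_{\mathbb{R}}e^{-|t|/10}dt=20$, Young's inequality and Lemma \ref{L2} give
\begin{equation*}
|\Xi_q(U)|\leq\frac5e\cdot20\cdot600^2\cdot60\,\mathrm{A}_qU^{-1/5}<10^9\mathrm{A}_qU^{-1/5}.
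\end{equation*}
\end{proofbold}

\section{On the Riemann hypothesis}\label{Application}

\begin{proofbold}{Theorem~\ref{RH}}
If $E_q(U)\ll U^{-3/4+\varepsilon}$, then \eqref{ME} shows that $\M$ is holomorphic at $\frac12$, with
\begin{equation*}
\M\left(\tfrac12\right)-2Y\left(\tfrac12\right)=\int_1^\infty\Xi_q(U)\frac{dU}{\sqrt U}-\frac{4q}{\varphi(q)}+2\mathfrak{s}_q .
\end{equation*}
So, given the first condition, the second says that $\M-2Y$ vanishes at $\frac12$.

Assume the Riemann hypothesis. The first condition is Theorem \ref{MAIN} $\mathbf{a)}$. The second follows from \eqref{Mform}, since $J$ is holomorphic at $\frac12$ and $1/\zeta(2u)$ vanishes there.

Conversely, the first condition and Theorem \ref{MAIN} $\mathbf{b)}$ force $\Theta\in\{\frac12,\frac34\}$. If $\Theta=\frac34$, then $u_*=\frac12$, and the second condition makes $\M_*=\frac{\zeta(2u)}{\zeta(u)}(\M-2Y)$ holomorphic at $u_*$. This contradicts Lemma \ref{sing}.
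\end{proofbold}

\section{Computational matters}\label{calcul}

It remains to prove \eqref{60}, which involves only six primes. Let $x=p^{-4/5}$. Since $h_p(a)=a-(p-1)(a^2+a^3+\cdots)$, a prime $p\nmid q$ contributes the factor $1+k_p^2$ to the sum in \eqref{60}, where
\begin{equation*}
k_p=\frac{x+(p-2)x^2}{1-x}=p^{-\frac35}\left(1+p^{-\frac15}+p^{-\frac45}\,\frac{1-p^{-1/5}}{1-p^{-4/5}}\right)\leq p^{-\frac35}\left(1+p^{-\frac15}+p^{-\frac45}\right).
\end{equation*}
Thus $k_p\leq2p^{-3/5}$ for $p\geq7$, and $k_p^2\leq3p^{-6/5}$ for $p\geq17$. The first values, rounded up, are as follows.
\begin{center}
\begin{tabular}{||c||c|c|c|c|c|c||}
\hline
$p$&$2$&$3$&$5$&$7$&$11$&$13$\\\hline
$1+k_p^2$&$2.8208$&$2.0101$&$1.4853$&$1.3012$&$1.1598$&$1.1266$\\\hline
$1-p^{-6/5}$&$0.56473$&$0.73243$&$0.85505$&$0.90320$&$0.94373$&$0.95395$\\\hline
\end{tabular}
\end{center}
The two rows have products less than $14.32$ and $0.2876$. For $p\geq17$, we use $1+k_p^2\leq(1-p^{-6/5})^{-3}$. As $\zeta(\frac65)<5.6$,
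\begin{equation*}
\prod_p(1+k_p^2)\leq14.32\,(5.6\times0.2876)^3<60 .
\end{equation*}
A prime $p|q$ contributes instead
\begin{equation*}
1+\frac{2x}{1-x}+\frac{(p-1)x^2}{(1-x)^2}=\frac{1+(p-2)x^2}{(1-x)^2}\leq(1+k_p)^2\leq(1+k_p^2)\big(1+\min\{1,2k_p\}\big).
\end{equation*}
Since $\min\{1,2k_p\}\leq4p^{-3/5}$ for every $p$, inequality \eqref{60} follows.

\end{document}
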